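\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcounter{exple}
\newenvironment{example}{\bigskip\refstepcounter{exple}\small\noindent{\bf Example \arabic{exple}\quad}}{\par\medskip}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
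\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}

\title{Noether's theorems with constrained functions:\\ the exact range of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study variational symmetries that depend on functions subject to linear constraints; the independent variables may be continuous, discrete or both. The resulting family of conservation laws is shown to be trivial if and only if the symmetries extend to unconstrained functions. We then ask whether triviality depends only on the values of the symmetries on solutions, as it does in the classical form of Noether's Theorem. For constraints with constant coefficients, this holds for every regular Lagrangian if and only if the constraints can be written without compatibility conditions. In particular, there is a regular polynomial Lagrangian in two independent variables for which a trivial symmetry yields a nontrivial conservation law.

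\medskip\noindent
\textbf{Keywords:} conservation laws, gauge symmetries, compatibility conditions, difference equations
\end{abstract}

\section{Introduction}

Noether's two theorems (Noether, 1918) lie at opposite ends of a scale. The first concerns variational symmetries that depend on constants, and it produces conservation laws. The second concerns symmetries that depend on arbitrary functions of all independent variables. It produces identities between the Euler--Lagrange equations, and the associated conservation laws are trivial. Many symmetries that arise in applications, such as particle relabelling in fluids, lie between these extremes. They depend on functions $g$ that satisfy linear constraints, $\sD g=0$.

Hydon \& Mansfield (2011) proved Noether's Second Theorem for differential and difference equations, and extended it to constrained functions by using Lagrange multipliers. Peng \& Hydon (2022) did the same for differential--difference equations, and Hydon \& King (2023) treated non-variational differential equations. These results lead from a family of symmetries to a family of conservation laws. They do not give a general criterion for that family to be nontrivial.

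At the classical end of the scale, the criterion is well known for systems in Kovalevskaya form: a conservation law is trivial exactly when its characteristic vanishes on solutions. See Olver (1993) for differential equations and Grant \& Hydon (2013) for difference equations. The two-line theorem of Vinogradov (1984) extends this to regular systems of differential equations that have no nontrivial identities. Barnich, Brandt \& Henneaux (1995, 2000) obtained a correspondence for gauge theories, in which symmetries are identified when they differ by a gauge transformation off solutions as well as on them.

The statement that one would most like is the following. \emph{For all regular Lagrangians and all constraints, the conservation laws are trivial if and only if the symmetries agree on solutions with gauge symmetries.} The difficulty is to show that a characteristic which vanishes on solutions gives a trivial conservation law. Popovych \& Bihlo (2020) recorded this as an open problem for general systems, and Olver has raised it in lectures for over-determined Euler--Lagrange systems. A preprint of Druzhkov gives a non-variational counterexample in three independent variables, consisting of the potential modified KdV equation together with $u_y=0$.

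This paper determines the range of validity of the above statement, in three steps. First, we prove a correspondence that holds for every Lagrangian and contains both of Noether's theorems (Theorem~\ref{T1}). Next, we prove the statement when the constraints have no compatibility conditions, and also when the Lagrangian has no nontrivial gauge symmetries (Theorem~\ref{T2}). Finally, we construct counterexamples (Theorem~\ref{T3}). They show that the condition on the constraints is necessary as well as sufficient, for all constraints with constant coefficients and, near generic points, for all analytic differential constraints (Theorem~\ref{T4}).

\section{Symmetries of Lagrangians: continuous and discrete variables}

Background for this section can be found in Olver (1993) and Peng \& Hydon (2022). There are $N$ independent variables: $\bx=(x^1,\dots,x^p)$ lies in an open set $U\subset\RR^p$, and $\bn=(n^{p+1},\dots,n^N)\in\ZZ^{N-p}$. The cases $p=0$ and $p=N$ are allowed. Let $D_i$ be the total derivative for $i\le p$, and let $S_i$ be the forward shift for $i>p$. Using the summation convention, we write
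\[
T_i=\begin{cases}D_i,&i\le p,\\ S_i-\mathrm{id},&i>p,\end{cases}\qquad
\Div P=T_iP^i,\qquad
\bD_\bJ=D_1^{j_1}\cdots D_p^{j_p}S_{p+1}^{j_{p+1}}\cdots S_N^{j_N},
\]
where shifts may have negative exponents. The \emph{prolongations} of $f$ are $f_\bJ=\bD_\bJ f$. The formal adjoint reverses products and transposes matrices, with $D_i^\dagger=-D_i$ and $S_i^\dagger=S_i^{-1}$. For any matrix of operators $\cP$, integration and summation by parts give
\beq\label{parts}
f\cdot\cP g-g\cdot\cP^\dagger f=\Div\beta_\cP(f,g),
\eeq
where $\beta_\cP$ is bilinear in the prolongations of $f$ and $g$.

A Lagrangian $L(\bx,\bn,[\bu])$ depends on finitely many prolongations of $\bu=(u^1,\dots,u^q)$. Its Euler--Lagrange expressions are $E_\alpha=\bD_\bJ^\dagger(\p L/\p u^\alpha_\bJ)$; they are zero if $L$ is a divergence. A $q$-tuple $Q$ is the characteristic of a variational symmetry if $Q\cdot E$ is a divergence.

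We work near one solution of $E=0$ on $U\times\ZZ^{N-p}$. After subtracting it from $\bu$, we may assume that it is $\bu=0$. Let $\cA$ be the algebra of smooth functions of $\bx,\bn$ and finitely many $u^\alpha_\bJ$ that are defined near $[\bu]=0$; functions that agree near $[\bu]=0$ are identified. Let $\cO\subset\cA$ consist of the functions of $(\bx,\bn)$ alone. The prolongations of the $E_\alpha$ generate an ideal $\cI\subset\cA$. We write $f\approx0$ for $f\in\cI$, and put $\cB=\cA/\cI$.

Let $\DD$ be the ring of operators $a^\bJ\bD_\bJ$ with coefficients in $\cO$, and let $\DD_0$ be the commutative subring with constant coefficients. The constraints on $g=(g^1,\dots,g^{R_0})$ are
\beq\label{con}
\sD g=0,
\eeq
where $\sD$ is an $R_1\times R_0$ matrix over $\DD$. A solution of (\ref{con}) on $U'\times\ZZ^{N-p}$, with $U'\subset U$ open, is called \emph{admissible}. The left module $M=\DD^{R_0}/\DD^{R_1}\sD$ consists of the linear expressions in the $g^r_\bJ$, modulo the constraints. The constraints are \emph{complete} if they have the following two properties.
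\begin{itemize}
\item[(C1)] Some set of the $g^r_\bJ$, called the parametric variables, is a basis of $M$ over $\cO$. At any point, finitely many of these can be given arbitrary values by an admissible $g$.
\item[(C2)] There are matrices $\sD_1=\sD,\sD_2,\dots,\sD_d$ over $\DD$ such that right multiplication gives an exact sequence
\beq\label{res}
0\to\DD^{R_d}\xrightarrow{\ \sD_d\ }\cdots\xrightarrow{\ \sD_2\ }\DD^{R_1}\xrightarrow{\ \sD_1\ }\DD^{R_0}\to M\to0 .
\eeq
\end{itemize}
The rows of $\sD_2$ are the \emph{compatibility conditions}, that is, the identities between the constraints. If there are none, we take $d\le1$. We assume completeness throughout. For constant coefficients, this is no restriction.

\begin{lemma}\label{L1}
Every set of constraints with constant coefficients is complete.
\end{lemma}

\begin{proof}
The module $M_0=\DD_0^{R_0}/\DD_0^{R_1}\sD$ has a finite free resolution, by Hilbert's syzygy theorem. It also has a basis over $\RR$ that consists of some of the $g^r_\bJ$. Tensoring over $\RR$ with $\cO$ gives (C2) and the first part of (C1).

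Let $Y\subset M_0$ be finite-dimensional. By Krull's intersection theorem, $Y\cap\mathfrak aM_0=0$ for some ideal $\mathfrak a\subset\DD_0$ of finite codimension. So any linear functional on $Y$ extends to a functional $\ell$ on the finite-dimensional space $M_0/\mathfrak aM_0$. Let $e^r$ be the class of $g^r$ in this space. The functions
\[
\ell\Big(\exp\Big\{\sum_{i\le p}(x^i-x_0^i)D_i\Big\}\prod_{i>p}S_i^{\,n^i-n_0^i}\,e^r\Big)
\]
are admissible, and their prolongations at $(\bx_0,\bn_0)$ are $\ell(\bD_\bJ e^r)$.
\end{proof}

A \emph{family} is an expression $\cP(g)$, where $g$ is admissible and $\cP$ is a matrix of operators with coefficients in $\cA$. Reducing each $g^r_\bJ$ by (C1) gives $\cP=\cP_0+\cK\sD$, where $\cP_0$ involves only parametric variables. If the coefficients of $\cP$ lie in $\cI$, so do those of $\cP_0$ and $\cK$. Near any point, one can choose several admissible $g$ so that the values of the parametric variables in $\cP_0$ form an invertible matrix. Hence
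\beq\label{null}
\cP(g)=0\ \text{ for all admissible } g\quad\Longleftrightarrow\quad\cP_0=0\quad\Longleftrightarrow\quad\cP=\cK\sD\ \text{ for some }\cK .
\eeq
We identify families that have the same $\cP_0$, and write $\cP(g)\approx0$ if the coefficients of $\cP_0$ lie in $\cI$.

A family $Q(g)$ is \emph{variational} if each member is the characteristic of a variational symmetry. (If the dependence on $g$ is nonlinear, one first linearizes it.) A family of currents $P(g)$ is a \emph{conservation law} if $\Div P(g)\approx0$. It is \emph{trivial} if it is a sum of two families, $P_1+P_2$, such that $P_1(g)\approx0$ and $\Div P_2(g)=0$ for all admissible $g$. For the constraints $T_1g=\dots=T_Ng=0$ on a single function, $g$ is constant, and these are the usual definitions.

\section{From Noether's Second Theorem to constrained functions}

In our notation, Noether's Second Theorem, as given by Hydon \& Mansfield (2011) and Peng \& Hydon (2022), says that $Q(g)$ is variational for \emph{every} $g$ if and only if $Q^\dagger E=0$. We call a constrained family a \emph{gauge family} if it agrees, for all admissible $g$, with some $Q_0(g)$ such that $Q_0^\dagger E=0$. So gauge families are those for which the constraints can be dropped.

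To treat the other families we use the adjoint of (\ref{res}). Compatibility complexes play a similar role in Verbovetsky (1998). For a left $\DD$-module $W$, put $C_j(W)=W^{R_j}$, with $C_j(W)=0$ for $j>d$, and define
\[
\p=\sD_j^\dagger:C_j(W)\to C_{j-1}(W).
\]
Then $\p^2=0$. Elements of the kernel of $\p$ are \emph{cycles}, and elements of its image are \emph{boundaries}. Let $W[\DD]=W\otimes_\cO\DD$ be the space of operators $w^\bJ\bD_\bJ$ with coefficients in $W$; the ring $\DD$ acts on it by composition on the left. We write $F'$ for the Fr\'echet derivative of $F$, and $F|_0$ for its value at $[\bu]=0$.

\begin{lemma}\label{L2}
\textup{(i)} For every $W$ and every $j\ge1$, each cycle in $C_j(W[\DD])$ is a boundary.

\textup{(ii)} If $F\in C_j(\cA)$, $j\ge0$, and $F'=\p\circ\cK$, then $F-F|_0$ is a boundary.
\end{lemma}

\begin{proof}
The adjoint is an involution of $W[\DD]$. It turns left composition with $\sD_j^\dagger$ into right composition with $\sD_j$. So it identifies the complex in (i) with the result of applying $W\otimes_\cO$ to the resolution (\ref{res}). Every term of (\ref{res}), including $M$, is free over $\cO$. Thus (\ref{res}) splits over $\cO$ and remains exact, which proves (i). For (ii), the coefficients of $\p$ do not involve $\bu$, so
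\[
F-F|_0=\int_0^1F'|_{t\bu}(\bu)\,\mathrm dt=\p\int_0^1\cK|_{t\bu}(\bu)\,\mathrm dt.\qedhere
\]
\end{proof}

\begin{theorem}\label{T1}
Let $L$ be any Lagrangian, and let the constraints be complete.
\begin{itemize}
\item[\textup{(i)}] A family $Q(g)$ is variational if and only if there is a multiplier $\nu\in\cA^{R_1}$ such that
\beq\label{mult}
Q^\dagger E=\sD^\dagger\nu .
\eeq
In that case $Q(g)\cdot E=\Div P(g)$, where $P(g)=\beta_Q(E,g)-\beta_\sD(\nu,g)$.
\item[\textup{(ii)}] Up to a trivial conservation law, every conservation law arises in this way.
\item[\textup{(iii)}] The following are equivalent: $P$ is trivial; the multiplier can be chosen so that $\nu\approx0$; $Q$ is a gauge family.
\end{itemize}
Thus variational families modulo gauge families correspond bijectively to conservation laws modulo trivial ones.
\end{theorem}

\begin{proof}
(i) Suppose that $Q$ is variational, and put $F=Q^\dagger E$. By (\ref{parts}), $g\cdot F$ is a divergence for each admissible $g$. Its Euler--Lagrange expressions with respect to $\bu$ are $(F')^\dagger g$, so these vanish. By (\ref{null}), $(F')^\dagger=\cK\sD$, and hence $F'=\sD^\dagger\cK^\dagger$. As $F|_0=0$, Lemma~\ref{L2}(ii) gives (\ref{mult}). Conversely, (\ref{mult}) and two applications of (\ref{parts}) give $Q(g)\cdot E=\Div P(g)$ whenever $\sD g=0$. Any other family of currents with this divergence differs from $P$ by a trivial one.

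(ii) If $\widetilde P$ is a conservation law, then $\Div\widetilde P(g)=\cP^{\alpha\bJ}(g)\,\bD_\bJ E_\alpha$ for some families $\cP^{\alpha\bJ}$. By (\ref{parts}), this equals $Q(g)\cdot E+\Div P_1(g)$, where $Q^\alpha=\bD_\bJ^\dagger\circ\cP^{\alpha\bJ}$ and $P_1(g)\approx0$. So $Q$ is variational, and $\widetilde P-P$ is trivial.

(iii) Suppose that $P=P_1+P_2$ is trivial; we may take the coefficients of $P_1$ to lie in $\cI$. The operator $g\mapsto E\cdot Q(g)-\Div P_1(g)$ has coefficients in $\cI$, and it annihilates every admissible $g$. Therefore it equals $\cK\sD$, where $\cK$ has coefficients in $\cI$. Apply the adjoint of this operator to the function $1$. As $T_i^\dagger1=0$, we obtain $Q^\dagger E=\sD^\dagger(\cK^\dagger1)$, with $\cK^\dagger1\approx0$.

If $\nu\approx0$, then $\nu=K^\dagger E$ for some matrix of operators $K$. So $Q_0=Q-K\sD$ satisfies $Q_0^\dagger E=0$, and $Q$ is a gauge family.

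Finally, suppose that $Q(g)=Q_0(g)$ for admissible $g$, where $Q_0^\dagger E=0$. Then $P_1=\beta_{Q_0}(E,g)\approx0$ has the same divergence as $P$, so $P$ is trivial.
\end{proof}

If there are no constraints, (i) is Noether's Second Theorem for $R_0$ functions. For constant $g$, Theorem~\ref{T1} is Noether's first theorem; for differential equations, it is then essentially the version of Barnich \emph{et al.} (1995). The relation (\ref{mult}) is due to Hydon \& Mansfield (2011). Part (iii) leads to the following test.

\begin{corollary}\label{C1}
Let $\nu$ be any multiplier for $Q$. The conservation law $P$ is trivial if and only if $\nu\approx\p\mu+h$ for some $\mu\in C_2(\cA)$ and $h\in C_1(\cO)$. If there are no compatibility conditions, this means that $\nu$ agrees on solutions with a function of $(\bx,\bn)$.
\end{corollary}

\begin{proof}
If $\nu\approx\p\mu+h$, then $\p h\approx\p\nu\approx0$. Setting $[\bu]=0$ gives $\p h=0$. So $\nu-\p\mu-h\approx0$ is also a multiplier. Conversely, if $\kappa\approx0$ is a multiplier, then $\p(\nu-\kappa)=0$. Hence each column of $(\nu-\kappa)'$ is a cycle in $C_1(\cA[\DD])$. The two parts of Lemma~\ref{L2} now give $\nu-\kappa=\p\mu+h$.
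\end{proof}

\begin{example}\label{E1}
Let $p=N=q=2$ and $L=\frac12\rho^2$, where $\rho=\det(u^\alpha_{,i})$; we work near the solution $\bu=\bx$. The relabelling symmetries are $Q^\alpha=u^\alpha_{,i}g^i$, subject to $g^1_{,1}+g^2_{,2}=0$. As $u^\alpha_{,i}E_\alpha=-D_i(\frac12\rho^2)$, the multiplier is $\nu=\frac12\rho^2$. On the solutions $\bu=t\bx$ it takes the values $\frac12t^4$, so the family of conservation laws is nontrivial.

Each individual member is trivial, because $g$ has a stream function; Hydon \& King (2023) regard a similar family as trivial for this reason. However, the stream function does not depend locally on $g$, and introducing it discards the first integral $\nu$. Our definition retains such integrals. A family that is trivial in our sense has only trivial members.
\end{example}

\begin{example}
For the lattice KdV equation, Hydon \& Mansfield (2011) use
\[
L=u_{0,0}(u_{1,0}-u_{0,1})+c\ln(u_{1,0}-u_{0,1}),\qquad Q=g_{0,0},\qquad g_{1,0}=g_{0,1},
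\]
and find the multiplier $\nu=u_{0,0}-u_{1,1}+c/(u_{1,0}-u_{0,1})$. Adding $\lambda(s)$ to a solution, where $s=n^1+n^2$, gives another solution and changes $\nu$ by $\lambda(s)-\lambda(s+2)$. By Corollary~\ref{C1}, this family of conservation laws is nontrivial. Consequently, no choice of $K$ makes $g_{0,0}+K(g_{1,0}-g_{0,1})$ variational for all $g$.
\end{example}

\section{Variational symmetries that vanish on solutions}

Symmetries are usually identified when they agree on solutions. So one would like to strengthen Theorem~\ref{T1} to the following statement.
\begin{itemize}
\item[(N)] \emph{The conservation law of a variational family $Q$ is trivial if and only if $Q(g)\approx Q_0(g)$ for some gauge family $Q_0$.}
\end{itemize}
By Theorem~\ref{T1}, (N) holds if and only if every variational family with $Q(g)\approx0$ has a trivial conservation law.

We call $L$ \emph{regular} if the $u^\alpha_\bJ$ can be replaced by new coordinates $(z^a,w^b)$ such that the $w^b$ generate $\cI$. Here the new coordinates belong to $\cA$ and vanish at $[\bu]=0$, and each $u^\alpha_\bJ$ is a smooth function of $\bx,\bn$ and finitely many of them. This is the usual regularity condition (see Barnich \emph{et al.}, 2000); it allows both integrability conditions and gauge symmetries. If $L$ is regular, then $f\approx0$ means that $f$ vanishes at $w=0$, and $\cB$ is the algebra of functions of $(\bx,\bn,z)$.

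Let $\delta$ be the exterior derivative at fixed $(\bx,\bn)$, and let $\Lambda^k$ be the module of $k$-forms in the $z^a$ with coefficients in $\cB$. These are the forms over $\cA$ modulo $\cI$ and $\delta\cI$, so $\DD$ acts on $\Lambda^k$ and commutes with $\delta$. The Poincar\'e lemma holds for $\delta$, and $\delta f=0$ for $f\in\cB$ only if $f\in\cO$.

Let $\cT$ be the module of one-forms over $\cA$ with coefficients taken modulo $\cI$. It has the basis $\delta u^\alpha_\bJ$ over $\cB$, so $\cT\cong\cB[\DD]^q$. There is an exact sequence of $\DD$-modules,
\beq\label{conormal}
0\to\cN\to\cT\to\Lambda^1\to0,
\eeq
in which $\cN$ has the basis $\delta w^b$; this sequence splits over $\cB$. Writing $f\in\cI$ as $f_bw^b$, we see that
\beq\label{sq}
f\in\cI^2\quad\Longleftrightarrow\quad f\in\cI\ \text{ and }\ \delta f=0\text{ in }\cT .
\eeq

\begin{lemma}\label{L3}
Let $L$ be regular. A cycle $\nu\in C_1(\cB)$ is the class of a multiplier for a variational family with $Q(g)\approx0$ if and only if $\delta\nu$ is a boundary in $C_1(\Lambda^1)$.
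\end{lemma}

\begin{proof}
Suppose that $Q(g)\approx0$. Adding $K\sD$ to $Q$ changes the multiplier by $K^\dagger E\approx0$, so we may assume that $Q$ has coefficients in $\cI$. Then the components of $\p\nu=Q^\dagger E$ lie in $\cI^2$. By (\ref{sq}), $\delta\nu$ is a cycle in $C_1(\cT)$, and by Lemma~\ref{L2}(i) it is a boundary. Now project to $\Lambda^1$.

Conversely, let $\delta\nu=\p\eta$. Lift $\nu$ and $\eta$ to a function and a one-form over $\cA$. In $C_1(\cT)$, we have $\delta\nu-\p\eta=c_b\,\delta w^b$ for some $c_b\in C_1(\cA)$. Put $\widetilde\nu=\nu-c_bw^b$, so that $\delta\widetilde\nu=\p\eta$ in $C_1(\cT)$. Then $\p\widetilde\nu\approx0$ and $\delta\p\widetilde\nu=0$ in $C_0(\cT)$. By (\ref{sq}), $\p\widetilde\nu=Q^\dagger E$ for some $Q$ with coefficients in $\cI$. This family is variational, by Theorem~\ref{T1}(i).
\end{proof}

An identity $f^{\alpha\bJ}\bD_\bJ E_\alpha=0$ is called \emph{trivial} if every $f^{\alpha\bJ}\approx0$.

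\begin{theorem}\label{T2}
Let $L$ be regular. Then \textup{(N)} holds in each of the following cases.
\begin{itemize}
\item[\textup{(a)}] The constraints have no compatibility conditions or, more generally, the module $\DD^{R_1}\sD$ is projective.
\item[\textup{(b)}] Every identity between the Euler--Lagrange equations is trivial.
\end{itemize}
In case \textup{(b)}, the conservation law is trivial if and only if $Q(g)\approx0$.
\end{theorem}

\begin{proof}
We first show that, in both cases,
\beq\label{two}
\text{every cycle in }C_j(\Lambda^k)\text{ is a boundary when }j\ge2\text{ and }k\ge1 .
\eeq
In case (a), the resolution of $\DD^{R_1}\sD$ obtained from (\ref{res}) splits. So there are matrices $H_j$ over $\DD$ such that $\mathrm{id}=\sD_jH_{j-1}+H_j\sD_{j+1}$ for $j\ge2$. Taking adjoints proves (\ref{two}).

In case (b), we adapt the proof of the two-line theorem (Vinogradov, 1984; Verbovetsky, 1998). The forms $\delta\bD_\bJ E_\alpha$ span $\cN$, and we claim that they are a basis. If $c^{\alpha\bJ}\delta\bD_\bJ E_\alpha=0$ in $\cT$, then (\ref{sq}) gives $c^{\alpha\bJ}\bD_\bJ E_\alpha=e^{\alpha\bJ}\bD_\bJ E_\alpha$ with every $e^{\alpha\bJ}\approx0$. This is an identity, so $c^{\alpha\bJ}\approx e^{\alpha\bJ}\approx0$, as claimed. Hence $\cN\cong\cB[\DD]^q$. Tensoring (\ref{conormal}) over $\cB$ with $W=\Lambda^{k-1}$ gives an exact sequence of $\DD$-modules,
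\[
0\to W[\DD]^q\to W[\DD]^q\to\Lambda^1\otimes_\cB\Lambda^{k-1}\to0 .
\]
By Lemma~\ref{L2}(i) and the long exact homology sequence, each cycle in $C_j(\Lambda^1\otimes_\cB\Lambda^{k-1})$ is a boundary when $j\ge2$. Antisymmetrization makes $\Lambda^k$ a direct summand of the $\DD$-module $\Lambda^1\otimes_\cB\Lambda^{k-1}$, so (\ref{two}) follows.

Now let $Q(g)\approx0$, and let $\eta_0\in C_1(\cB)$ be the class of its multiplier. By Lemma~\ref{L3}, $\delta\eta_0=\p\eta_1$ for some $\eta_1\in C_2(\Lambda^1)$. If $\delta\eta_{k-1}=\p\eta_k$, then $\delta\eta_k$ is a cycle. So (\ref{two}) gives, successively,
\[
\delta\eta_k=\p\eta_{k+1},\qquad\eta_k\in C_{k+1}(\Lambda^k),
\]
with $\eta_k=0$ for $k\ge d$. We claim that, for $k\ge1$, there are $\gamma_k\in C_{k+1}(\Lambda^{k-1})$ such that $\eta_k=\p\gamma_{k+1}+\delta\gamma_k$. For $k\ge d$, take $\gamma_k=0$. If the claim holds for $k+1$, then $\delta(\eta_k-\p\gamma_{k+1})=0$, and the Poincar\'e lemma supplies $\gamma_k$ when $k\ge1$. For $k=0$, the same calculation shows that $\eta_0-\p\gamma_1\in C_1(\cO)$. By Corollary~\ref{C1}, the conservation law is trivial.

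The final assertion holds because every gauge family in case (b) satisfies $Q_0(g)\approx0$.
\end{proof}

So integrability conditions alone cannot make (N) fail for a regular Lagrangian. A failure requires both gauge symmetries and compatibility conditions.

\section{From compatibility conditions to counterexamples}

All of our counterexamples are built from one vector field on $\RR^3$. Put
\beq\label{V}
\sigma=y_1y_2y_3,\qquad\theta(y)=(y_2y_3,\ \sigma y_1y_3,\ 0),\qquad V=\operatorname{curl}\theta=\big(-2\sigma y_1,\ y_2,\ (2\sigma-1)y_3\big).
\eeq
Regarded as a derivation, $V$ annihilates $\sigma$. So its flow is
\[
\Phi^t(y)=\big(e^{-2\sigma t}y_1,\ e^ty_2,\ e^{(2\sigma-1)t}y_3\big).
\]
We need two properties. First, if $y=\Phi^\varphi(c)$, then $\sigma=c_1c_2c_3$ and
\beq\label{F1}
\theta(y)\cdot\delta y=\theta(c)\cdot\delta c-\delta(\sigma^2\varphi).
\eeq
This follows by substitution into $\theta(y)\cdot\delta y=\sigma\,\delta y_1/y_1+\sigma^2\,\delta y_2/y_2$. Second, for each monomial $y^m=y_1^{m_1}y_2^{m_2}y_3^{m_3}$,
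\beq\label{F2}
V(y^m)=(m_2-m_3)\,y^m+2(m_3-m_1)\,\sigma y^m .
\eeq
Only $m=(2,2,2)$ and $m=(1,1,1)$ could contribute a term in $\sigma^2$, and both give zero. Hence the coefficient of $\sigma^2$ in the Taylor series of $Vf$ at the origin is zero, for every smooth $f$.

Take as dependent variables $y,v^1,\dots,v^N\in\RR^3$, together with scalars $A_1,\dots,A_N$ and $b^{ij}=-b^{ji}$. Define
\beq\label{L0}
L_0=v^i\cdot G_i+\sum_{i<j}b^{ij}F_{ij},\qquad F_{ij}=T_iA_j-T_jA_i,\qquad
G_i=\begin{cases}D_iy-A_iV(y),&i\le p,\\ S_iy-\Phi^{A_i}(y),&i>p.\end{cases}
\eeq
The Euler--Lagrange equations are $G_i=0$ and $F_{ij}=0$, together with linear homogeneous equations for $(v,b)$. For every function $\varphi(\bx,\bn)$ and every constant $c\in\RR^3$, they have the solution
\beq\label{sol}
y=\Phi^\varphi(c),\qquad A_i=T_i\varphi,\qquad v=0,\qquad b=0 .
\eeq
For $\bJ\ne\mathbf0$, put $a_\bJ=\varphi_\bJ-\varphi$ if $\bD_\bJ$ is a pure shift, and $a_\bJ=\varphi_\bJ$ otherwise.

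\begin{lemma}\label{L4}
If $N\ge2$, the Lagrangian $L_0$ is regular near the zero solution.
\end{lemma}

\begin{proof}
We deal first with $y$ and $A$. The substitution $A_i=T_i\varphi$ maps the real span of the prolongations of $A$ onto the span of the $a_\bJ$. Since $T_1,\dots,T_N$ is a regular sequence in $\DD_0$, its kernel is spanned by the prolongations of the $F_{ij}$. Take a basis of this kernel as $w$-coordinates. Take preimages of the $a_\bJ$, still written $a_\bJ$, as $z$-coordinates.

The equations $G_i=0$ give $D_iy$ and $S_i^{\pm1}y$ in terms of $y$ and $[A]$. By induction, each $y_\bJ$ is congruent to a smooth function $Y_\bJ(y,[a])$, modulo the ideal $\cI_0$ generated by the prolongations of $G$ and $F$. Add $y$ to the $z$-coordinates, and add $y_\bJ-Y_\bJ$, $\bJ\ne\mathbf0$, to the $w$-coordinates. These $w$-coordinates lie in $\cI_0$. Moreover, any finite set of values of the $z$-coordinates is attained by a solution (\ref{sol}). So every element of $\cI_0$ vanishes at $w=0$, and hence the $w$-coordinates generate $\cI_0$.

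It remains to treat the equations for $(v,b)$, modulo $\cI_0$. Fix a base point and values of $z$ there. Realize them by $y=\Phi^\varphi(c)$, $A_i=T_i\varphi$, with $\varphi=0$ at the base point, so that $c=y$ there. Let $\Psi=\p\Phi^\varphi(c)/\p c$, and put $\Psi_i=\Psi$ for $i\le p$ and $\Psi_i=S_i\Psi$ for $i>p$. As $\Psi V(c)=V(y)$, the variation $\delta y=\Psi\chi$ gives
\[
\delta G_i=\Psi_i\big(T_i\chi-V(c)\,\delta A_i\big)\qquad\text{(no sum)}.
\]
Put $\widetilde v^{\,i}=\Psi_i^{\mathsf T}v^i$ (no sum). Up to the invertible factor $\Psi^{\mathsf T}$ in the first equation, the remaining Euler--Lagrange equations are
\beq\label{adj}
T_i^\dagger\widetilde v^{\,i}=0,\qquad\qquad T_j^\dagger b^{ji}-V(c)\cdot\widetilde v^{\,i}=0,\quad i=1,\dots,N .
\eeq
At the base point, all prolongations of $\Psi^{\pm1}$ are smooth functions of $z$. So the passage from the $v_\bJ$ to the $\widetilde v_\bJ$ is an invertible linear change of coordinates that depends smoothly on $z$.

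Take as further $w$-coordinates a basis for the real span of the prolongations of the first equation in (\ref{adj}). Add a set of prolongations of the second equations whose $b$-parts are a basis for the span of all such $b$-parts. Complete these with $z$-coordinates that are fixed linear forms in the $\widetilde v_\bJ$ or in the $b_\bJ$. The resulting change of coordinates is triangular, so it is invertible.

Every other prolongation of the second equations differs from a combination of the chosen ones by an expression
\[
\lambda_i\big(T_j^\dagger b^{ji}-V(c)\cdot\widetilde v^{\,i}\big),\qquad\lambda_i\in\DD_0,
\]
whose $b$-part is zero. This requires $\lambda_iT_j^\dagger=\lambda_jT_i^\dagger$ for all $i,j$. The $T_i^\dagger$ are pairwise coprime and $N\ge2$, so $\lambda_i=\lambda T_i^\dagger$ for some $\lambda\in\DD_0$. The expression is then $-V(c)\cdot\lambda(T_i^\dagger\widetilde v^{\,i})$, which is a combination of the $w$-coordinates. Therefore the $w$-coordinates generate $\cI$.
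\end{proof}

Call a cycle $\nu\in C_j(\cB)$ an \emph{obstruction} if it is not a boundary, but $\delta\nu$ is a boundary in $C_j(\Lambda^1)$. The next lemma shows that adding a copy of $L_0$ lowers the degree of an obstruction by one.

\begin{lemma}\label{L5}
Let $N\ge2$ and $j\ge1$. Suppose that a regular Lagrangian $L$ has an obstruction $\nu\in C_{j+1}(\cB)$. Then $L+L_0$, with $L_0$ in new dependent variables, is regular and has an obstruction $\nu^*\in C_j(\cB^*)$, where $\cB^*$ is its algebra of functions on solutions. Moreover, $\nu^*|_0=0$.
\end{lemma}

\begin{proof}
Regularity follows from Lemma~\ref{L4}, because the two systems are uncoupled. Let $\widehat\cB$ be obtained from $\cB$ by allowing smooth dependence, near zero, on $c\in\RR^3$ and the $\varphi_\bJ$. Here $\varphi$ is a free dependent variable, $D_ic=0$ and $S_ic=c$. Substituting (\ref{sol}) gives a homomorphism $\pi:\cB^*\to\widehat\cB$ that commutes with $\DD$ and $\delta$.

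On $\widehat\cB$, we can use $(y,a_\bJ,\varphi)$ as coordinates in place of $(c,\varphi_\bJ)$. Call a function or form \emph{local} if, in these coordinates, it involves neither $\varphi$ nor $\delta\varphi$. The map $\pi$ identifies the functions and forms over $\cB^*$ that do not involve the new variables $(v,b)$ with the local ones. For any $\xi$ in $C_k(\cB)$ or $C_k(\Lambda^1)$, the product rules for $D_i$ and $S_i$ show that $\p(\varphi\xi)-\varphi\,\p\xi$ is local. As $\p\nu=0$ and $\sigma$ is constant,
\beq\label{nustar}
\nu^*=\p(\sigma^2\varphi\,\nu)=\sigma^2\big\{\p(\varphi\nu)-\varphi\,\p\nu\big\}
\eeq
is local. It is a cycle, and $\nu^*|_0=0$.

Write $\delta\nu=\p\eta$. The form $\theta(c)\cdot\delta c$ is constant, so $\p\{(\theta(c)\cdot\delta c)\,\nu\}=0$. By (\ref{F1}) and $\p^2=0$,
\[
\delta\nu^*=\p\big\{\delta(\sigma^2\varphi)\,\nu+\sigma^2\varphi\,\p\eta\big\}
=\p\Big\{-\big(\theta(y)\cdot\delta y\big)\nu+\sigma^2\big(\varphi\,\p\eta-\p(\varphi\eta)\big)\Big\}.
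\]
The last expression in braces is local. So $\delta\nu^*$ is a boundary over $\cB^*$.

Suppose that $\nu^*=\p\mu$ for some $\mu\in C_{j+1}(\cB^*)$. Then $\zeta=\sigma^2\varphi\,\nu-\pi\mu$ is a cycle in $C_{j+1}(\widehat\cB)$. Its Fr\'echet derivative with respect to $\varphi$, at fixed $c$, is a cycle in $C_{j+1}(\widehat\cB[\DD])$. By Lemma~\ref{L2}(i), this derivative equals $\p\circ\cK$ for some $\cK$. Let $X$ generate the translations $\varphi\mapsto\varphi+\varepsilon$ at fixed $c$; then $X\zeta=\p(\cK1)$.

Let $V$ act on the variables $c$. The derivation $X-V$ commutes with $\DD$ and annihilates $\cB$, $\Phi^\varphi(c)$ and $T_i\varphi$. So it annihilates $\pi\mu$, and
\beq\label{key}
\sigma^2\nu=(X-V)\zeta=\p(\cK1)-V\zeta .
\eeq
Define $\Pi:\widehat\cB\to\cB$ by setting $[\varphi]=0$ and taking the coefficient of $c_1^2c_2^2c_3^2$ in the Taylor series at $c=0$. This map commutes with $\DD$, and $\Pi V=0$ by (\ref{F2}). Applying it to (\ref{key}) gives $\nu=\p\,\Pi(\cK1)$. This contradicts the assumption that $\nu$ is not a boundary.
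\end{proof}

\begin{theorem}\label{T3}
Let $N\ge2$. Suppose that the constraints have a resolution \textup{(\ref{res})} with $d\ge2$, and that $\sD_d^\dagger h=0$ has a nonzero solution $h\in\cO^{R_d}$. Then the sum of $d-1$ copies of $L_0$ is a regular Lagrangian for which \textup{(N)} fails: it has a variational family with $Q(g)\approx0$ whose conservation law is nontrivial.
\end{theorem}

\begin{proof}
Begin with no dependent variables, so that $\cB=\cO$. The cycle $h\in C_d(\cO)$ is an obstruction, because $\delta h=0$ and $C_{d+1}=0$. Applying Lemma~\ref{L5} $d-1$ times gives an obstruction $\nu\in C_1(\cB)$ for the stated Lagrangian, with $\nu|_0=0$. By Lemma~\ref{L3}, $\nu$ is the class of a multiplier for a variational family with $Q(g)\approx0$.

If the conservation law were trivial, Corollary~\ref{C1} would give $\nu=\p\mu+h_1$ in $C_1(\cB)$, with $h_1\in C_1(\cO)$. Setting $[\bu]=0$ gives $h_1=-\p(\mu|_0)$. Then $\nu=\p(\mu-\mu|_0)$ would be a boundary, which is a contradiction.
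\end{proof}

\begin{example}\label{E3}
Take $p=N=2$ and constant $g$, so that $\sD_2=(-D_2,D_1)$ and $h=1$. With $V$ as in (\ref{V}), the Lagrangian (\ref{L0}) is the polynomial
\[
L_0=v^1\cdot\big(y_{,1}-A_1V(y)\big)+v^2\cdot\big(y_{,2}-A_2V(y)\big)+b\,(A_{2,1}-A_{1,2}).
\]
Since $V=\operatorname{curl}\theta$ and $y_{,i}=G_i+A_iV$, we have the identity
\[
D_1(\theta\cdot y_{,2})-D_2(\theta\cdot y_{,1})=V\cdot(y_{,1}\times y_{,2})=(G_2\times V)\cdot G_1 .
\]
Now $G_1$ is the Euler--Lagrange expression for $v^1$. So the characteristic whose only nonzero component is $Q^{v^1}=G_2\times V$ is variational, and it vanishes on solutions. As $\theta\cdot V=-\sigma^2$, its conservation law is equivalent, up to sign, to
\[
D_1(\sigma^2A_2)-D_2(\sigma^2A_1)=0 .
\]
The current $(\sigma^2A_2,-\sigma^2A_1)$ is the obstruction (\ref{nustar}) with $\nu=1$. So this conservation law is nontrivial on every neighbourhood of the zero solution.

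A divergence that is quadratic in the equations is also the mechanism in Druzhkov's example. The same structure is familiar from Lagrangian multiforms (Lobb \& Nijhoff, 2009; Sleigh, Nijhoff \& Caudrelier, 2020).
\end{example}

Combining Theorems~\ref{T2} and~\ref{T3} gives the exact range of the correspondence.

\begin{theorem}\label{T4}
For differential, difference or differential--difference constraints with constant coefficients, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] Statement \textup{(N)} holds for every regular Lagrangian.
\item[\textup{(b)}] The module $M_0=\DD_0^{R_0}/\DD_0^{R_1}\sD$ has projective dimension at most one.
\item[\textup{(c)}] The constraints generate the same $\DD_0$-module as a set of constraints that has no compatibility conditions.
\end{itemize}
For differential constraints with analytic coefficients on a connected domain, let $\mathbb K$ be the field of quotients of analytic functions. On all sufficiently small neighbourhoods of any point outside a proper analytic subset, \textup{(a)} holds if and only if the module that the constraints define over $\mathbb K[D_1,\dots,D_p]$ has projective dimension at most one.
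\end{theorem}

\begin{proof}
Finitely generated projective modules over the Laurent polynomial ring $\DD_0$ are free (Quillen, 1976; Suslin, 1976; Swan, 1978). Hence (b) and (c) are equivalent. The module generated by the constraints determines the families and their equivalence, so (c) implies (a) by Theorem~\ref{T2}(a).

Suppose that $M_0$ has projective dimension $d\ge2$; then $N\ge d\ge2$. There is a free resolution of length $d$ that begins with $\sD$. Its last matrix $\sD_d$ has no right inverse, for otherwise the projective dimension would be smaller. By Cramer's rule, the $R_d\times R_d$ minors of $\sD_d$ generate a proper ideal. By the Nullstellensatz, they have a common zero $(\xi,\tau)\in\mathbb C^p\times(\mathbb C\setminus\{0\})^{N-p}$. Choose a row vector $e\ne0$ with $e\,\sD_d(\xi,\tau)=0$. Then
\[
h=e^{\mathsf T}\exp(-\xi\cdot\bx)\prod_{i>p}\tau_i^{-n^i}
\]
satisfies $\sD_d^\dagger h=0$. Its real or imaginary part is nonzero, so Theorem~\ref{T3} shows that (a) fails.

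For analytic coefficients we use the following results of Janet and Riquier (see Seiler, 2010). Every finite linear system over $\mathbb K$ has an equivalent passive orthonomic form with respect to an orderly Riquier ranking, and its module has a free resolution of length at most $p$. The reductions involve finitely many denominators. Away from the zeros of these, they are valid over $\cO$, and any finite set of parametric derivatives can be prescribed at a point by an analytic solution. In particular, the constraints are complete there.

Let $d$ be the projective dimension over $\mathbb K[D_1,\dots,D_p]$. If $d\le1$, the splitting used in Theorem~\ref{T2}(a) exists over this ring, and so it exists over $\DD$ away from the zeros of its denominators. If $d\ge2$, the $d$-th syzygy module is projective and has a finite free resolution, so it is stably free. After appending zero rows to $\sD_{d-1}$, we obtain a free resolution of length $d$. As before, $\sD_d$ has no right inverse, so $\sD_d^\dagger$ has no left inverse. Hence the passive form of $\sD_d^\dagger h=0$ has a parametric derivative. There is therefore a nonzero analytic solution $h$ near each point at which no denominator vanishes, and Theorem~\ref{T3} applies.
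\end{proof}

For instance, let $g$ be an arbitrary function of $k$ of the $N$ independent variables. The Koszul resolution shows that $M_0$ has projective dimension $N-k$. So (N) holds for all regular Lagrangians exactly when $k\ge N-1$. The case $k=N$ is Noether's Second Theorem. The case $k=0$ shows that the one-to-one form of her first theorem, modulo gauge symmetries, holds for all regular Lagrangians only when there is one independent variable.

\section{Conclusion}

A constrained family of variational symmetries yields a nontrivial family of conservation laws precisely when its constraints cannot be dropped. For constraints with constant coefficients, this can be decided on solutions, for all regular Lagrangians, precisely when the constraints can be written without compatibility conditions. Both results are the same for continuous, discrete and mixed systems.

We have not classified constraints with general smooth or lattice-dependent coefficients that satisfy neither the hypothesis of Theorem~\ref{T2}(a) nor that of Theorem~\ref{T3}. Also, our counterexamples are established near one particular solution. We have not determined the constraints for which (N) can fail near every solution in an open set.

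\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barnich, G., Brandt, F. \& Henneaux, M. 1995 Local BRST cohomology in the antifield formalism: I. General theorems. \emph{Commun. Math. Phys.} \textbf{174}, 57--91.

Barnich, G., Brandt, F. \& Henneaux, M. 2000 Local BRST cohomology in gauge theories. \emph{Phys. Rep.} \textbf{338}, 439--569.

Druzhkov, K. A non-trivial conservation law with a vanishing characteristic. Preprint.

Grant, T. J. \& Hydon, P. E. 2013 Characteristics of conservation laws for difference equations. \emph{Found. Comput. Math.} \textbf{13}, 667--692.

Hydon, P. E. \& King, J. R. 2023 Conservation laws that depend on functions and PDE reduction: extending Noether $1\frac12$. arXiv:2312.09759.

Hydon, P. E. \& Mansfield, E. L. 2011 Extensions of Noether's Second Theorem: from continuous to discrete systems. arXiv:1103.3267.

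Lobb, S. \& Nijhoff, F. 2009 Lagrangian multiforms and multidimensional consistency. \emph{J. Phys. A} \textbf{42}, 454013.

Noether, E. 1918 Invariante Variationsprobleme. \emph{Nachr. K\"onig. Gesell. Wissen. G\"ottingen, Math.-Phys. Kl.}, 235--257.

Olver, P. J. 1993 \emph{Applications of Lie groups to differential equations}, 2nd edn. New York: Springer.

Peng, L. \& Hydon, P. E. 2022 Transformations, symmetries and Noether theorems for differential-difference equations. arXiv:2112.06030.

Popovych, R. O. \& Bihlo, A. 2020 Inverse problem on conservation laws. \emph{Physica D} \textbf{401}, 132175.

Quillen, D. 1976 Projective modules over polynomial rings. \emph{Invent. Math.} \textbf{36}, 167--171.

Seiler, W. M. 2010 \emph{Involution: the formal theory of differential equations and its applications in computer algebra}. Berlin: Springer.

Sleigh, D., Nijhoff, F. \& Caudrelier, V. 2020 Variational symmetries and Lagrangian multiforms. \emph{Lett. Math. Phys.} \textbf{110}, 805--826.

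Suslin, A. A. 1976 Projective modules over polynomial rings are free. \emph{Dokl. Akad. Nauk SSSR} \textbf{229}, 1063--1066.

Swan, R. G. 1978 Projective modules over Laurent polynomial rings. \emph{Trans. Amer. Math. Soc.} \textbf{237}, 111--120.

Verbovetsky, A. 1998 Notes on the horizontal cohomology. arXiv:math/9803115.

Vinogradov, A. M. 1984 The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws. I, II. \emph{J. Math. Anal. Appl.} \textbf{100}, 1--129.

\endgroup
\end{document}
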